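# Lorenz attractor and chaotic threshold for the trigonal centrifugal governor with nonsmooth control

Claude

*Autonomous unpublished manuscript*

**[Abstract]** The known chaos criterion for the trigonal centrifugal governor (TCG) requires periodic forcing above a positive threshold. It rests on a cubic truncation of the spring force and does not involve the control torque. In this paper both the radical nonlinearity and the nonsmooth torque are kept exactly, and it is proved that chaos needs no forcing. For weak feedback and weak slider damping, the rescaled return map near the homoclinic loops converges to $\sigma\mapsto\sigma+k(1-|\sigma|^\nu)$, where $\nu<1$ is the ratio of the shaft damping to the unstable eigenvalue. This gives a horseshoe for every $\nu<1$. It gives a transitive Lorenz attractor for every $\nu\in(\nu_*,1)$, where $\nu_*\approx0.458$. For $\nu>1$, sufficiently weak feedback and slider damping produce no chaos in any fixed bounded region. Finally, a threshold that includes the feedback is proved for the forced governor. No numerical computation is used.

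## 1. Introduction

The centrifugal governor is a classical example of feedback that can destabilize the machine it regulates. The stability theory of Maxwell and Vyshnegradskii is presented by Pontryagin [1]. Sotomayor et al. analyzed the Hopf bifurcations of the Watt governor [2], and Ge et al. found chaos numerically in a disturbed governor [3]. Han and Zhang introduced the TCG [4], which couples the oblique springs of the smooth and discontinuous oscillator of Cao et al. [5] to a torque depending on $|X|$.

The main analytical result of [4], its Eq. (55), is a chaos condition $F_0>R(\xi_1,\Omega)>0$ on the forcing amplitude. It is obtained by Melnikov's method [6] after truncation, and has the form of Holmes's Duffing threshold [7]. No parameter of the shaft equation appears in it. Wiggins and Holmes showed for smooth systems that a slow third variable contributes to the Melnikov function [8]. Calamai et al. treated planar piecewise smooth systems [9].

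For autonomous systems, the geometric Lorenz attractor is due to Afraimovich, Bykov and Shilnikov [10] and to Guckenheimer and Williams [11]. Its birth from degenerate homoclinic loops, proposed by Shilnikov, was proved in several cases [12–14]. Capiński et al. verified one such case for the Shimizu–Morioka system by computer [15]. Belykh et al. constructed a solvable piecewise linear example [16].

The closest work is that of Ovsyannikov and Turaev [17]. They coupled a Duffing oscillator weakly to a variable driven by $X^2$, and found a Lorenz attractor in a parameter region adjoining a point of saddle index one. Their criterion needs a smooth saddle, whereas the saddle of the TCG lies on the switching plane.

We prove that the exact, unforced TCG has a Lorenz attractor, and we allow any saddle index in $(\nu_*,1)$. To our knowledge, no proof of chaos in the unforced TCG has been published. Section 2 recalls the model. Section 3 treats the autonomous system (Theorems 1 and 2), and Section 4 the forced system (Theorem 3). Section 5 concludes.

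## 2. Modeling of the trigonal centrifugal governor

### 2.1 Equations of motion

The dimensionless model, Eq. (31) of [4], is

$$
\begin{cases}X'=Y,\\ Y'=-\xi_1Y-X\big(1-(X^2+\alpha^2)^{-1/2}\big)+Z^2X+F_0\cos\Omega t,\\ Z'=-\xi_2Z-\gamma|X|+\delta.\end{cases}\tag{1}
$$

Here $X$ is the slider displacement, $Z$ the shaft speed, $\xi_1$ and $\xi_2>0$ the damping coefficients, and $\gamma>0$ the feedback gain. Put $Z_0=\delta/\xi_2\ge0$ and assume throughout that

$$\alpha>0,\qquad 1-1/\alpha<Z_0^2<1.\tag{2}$$

Every $\alpha>0$ admits such speeds, including the monostable geometries $\alpha\ge1$. Define

$$\kappa=1-Z_0^2,\qquad\lambda=(1/\alpha-\kappa)^{1/2},\qquad\nu=\xi_2/\lambda,\qquad r=(X^2+\alpha^2)^{1/2}.$$

With $Z=Z_0-\gamma z$ and $\xi_1=\gamma c$, system (1) becomes

$$X'=Y,\qquad Y'=f(X)-\gamma\big(cY+n(z)X\big)+F_0\cos\Omega t,\qquad z'=|X|-\xi_2z,\tag{3}$$

where $f=X(1/r-\kappa)$ and $n=2Z_0z-\gamma z^2$. The vector field is locally Lipschitz. For $F_0=0$ it is symmetric under $(X,Y)\mapsto(-X,-Y)$, and the origin $O$ is a saddle.

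### 2.2 The homoclinic loops and the work integrals

For $\gamma=F_0=0$, the energy $E=Y^2/2+\kappa X^2/2-r+\alpha$ is conserved. Its zero level is the figure eight $Y=\pm W(X)$, where

$$W=Xw,\qquad w=\big(2/(r+\alpha)-\kappa\big)^{1/2}.$$

Let $x_0(t)>0$ be the even homoclinic solution, so that $x_0\sim\ell e^{-\lambda|t|}$ for some $\ell>0$. A passage along $x_0$ or $-x_0$ is called a right or left *excursion*. For small $\rho>0$, define the large time $t_\rho$ by $2|x_0'(t_\rho)|=\rho$.

For $b\ge0$ let $z_0(t)=\int_0^\infty e^{-bs}x_0(t-s)\,ds$. With integrals over $\mathbb R$, put

$$D=\int x_0'^2dt,\qquad G=-2Z_0\int z_0x_0x_0'\,dt=Z_0\int(x_0-bz_0)x_0^2\,dt.\tag{4}$$

The substitution $r+\alpha=(2/\kappa)\cos^2\phi$ in $D=2\int W\,dX$ gives

$$D=\kappa^{-3/2}(\sin\psi-\psi\cos\psi),\qquad\psi=\arccos(2\alpha\kappa-1).$$

Hölder's inequality gives $\int x_0(t-s)x_0(t)^2dt<\int x_0^3dt$ for $s\ne0$. Hence $G>0$ whenever $Z_0>0$: the control torque feeds energy into the slider on each excursion.

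For $0<b=\xi_2<\lambda$ we also need the convergent integrals and the constant

$$I_+=\int e^{bt}x_0\,dt,\qquad I_-=\int e^{-bt}x_0^2\,dt,\qquad A=\frac{Z_0\,b\,I_+I_-}{(2\lambda^2\ell^2)^\nu}.\tag{5}$$

## 3. The autonomous system

Let $F_0=0$ and $b=\xi_2$. In Sections 3.1–3.4 we fix $\alpha,\xi_2,\delta>0$ with $\nu<1$, and take $(\gamma,c)$ near $(0,c_0)$, where $c_0=G/D$. Constants $C$ do not depend on $\gamma$.

### 3.1 Coordinates at the nonsmooth saddle

For $X>0$, substitute $Y=X(\pm w+\gamma\omega)$ in (3). Since $f/X=w^2+Xww'$, we obtain

$$
\begin{aligned}
X'&=X(\pm w+\gamma\omega),\qquad z'=X-bz,\qquad\gamma'=c'=0,\\
\omega'&=\mp(2w+Xw')\omega-\gamma\omega^2-c(\pm w+\gamma\omega)-n(z).
\end{aligned}\tag{6}
$$

This system is smooth across $X=0$. At the equilibrium $X=z=\gamma=0$, $c=c_0$, $\omega=-c_0/2$, the $\omega$-axis is an eigenline with eigenvalue $\mp2\lambda$. The other eigenvalues are $\pm\lambda,-b,0,0$.

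We use the pseudo-unstable manifold theorem [18]. It states that if $-\lambda_0<0$ is a simple eigenvalue and all other eigenvalues have real part greater than $-\lambda_0/i$, then a locally invariant $C^i$ hypersurface is tangent to their spectral subspace.

Since $b<\lambda$, the upper sign gives a $C^2$ graph $\omega=\omega_+(X,z,\gamma,c)$. The lower sign, with time reversed, gives a $C^3$ graph $\omega_-$. By symmetry, the $C^1$ surfaces

$$Y=U_\pm(X,z):=X\big(\pm w(X)+\gamma\omega_\pm(|X|,z,\gamma,c)\big)$$

are locally invariant for (3). Put

$$u=Y-U_-,\qquad v=Y-U_+,\qquad H=uv/2.$$

Subtracting the invariance identities from (3) gives, exactly,

$$u'=\Lambda u,\qquad v'=-(\gamma c+\partial_XU_+)v,\qquad\Lambda=-\gamma c-\partial_XU_-.$$

At $\gamma=0$ we have $H=E$ and $\Lambda=W'(X)$.

Because $u-v=X(2w+\gamma(\omega_+-\omega_-))$, the quantity $|X|$ is a $C^2$ function of $(d,z,\gamma,c)$, where $d=|u-v|$. In the time $d\tau=\Lambda\,dt$ we therefore have

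$$\frac{du}{d\tau}=u,\qquad\frac{dH}{d\tau}=\gamma B(d,z)H,\qquad\frac{dz}{d\tau}=N(d,z):=\frac{|X|-bz}{\Lambda}.\tag{7}$$

Here $B$ is $C^1$ and $N$ is $C^2$, jointly with the parameters. Let $\nu_\gamma=-N_z(0,0)=\nu+O(\gamma)$.

The planar system (6) on the graph $\omega_+$ has a saddle. Its unstable curve gives the separatrices of $O$ in the form $v=0$, $z=\zeta(|u|)$, with $\zeta$ jointly $C^2$.

Fix a small box $|u|,|v|\le\rho$, $|z|\le\rho_1$, with $\rho\ll\rho_1$, on which $N_z\le-\nu/2$. Solutions can leave it only through the exit faces $|u|=\rho$. Those with $u=0$ tend to $O$. We use $(H,z)$ as coordinates on the exit faces and on the entrance faces $|v|=\rho$.

**Lemma 1.** *A solution entering at $(h,z)$, $h\neq0$, exits at $\big(he^\beta,\ \zeta(\rho)+J|h|^{\nu_\gamma}\big)$, where $\beta$ and $J$ are $C^1$ in $(h,z)$. As $(\gamma,c,h,z)\to(0,c_0,0,z_0(t_\rho))$,*

$$|\beta|\le C\gamma\big|\ln|h|\big|,\qquad|h\beta_h|+|\beta_z|\le C\gamma,$$

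$$J\to J_0=e^{bt_\rho}I_+(2\lambda^2\ell^2)^{-\nu},\qquad hJ_h\to0,\qquad|J_z|\le C.$$

*Proof.* By symmetry take $u>0$. With $\beta(\tau)=\ln(H/h)$, the passage is

$$u=\rho e^{\tau-L},\qquad v=\pm\rho e^{\beta-\tau},\qquad0\le\tau\le L=\ln\frac{\rho^2}{2|h|}.$$

By (7), $|\beta|\le C\gamma\tau$. Thus $e^{\nu_\gamma\tau}|v|\le\rho e^{-\theta\tau}$, where $\theta=\frac12\min(\nu,1-\nu)$.

The deviation $y=z-\zeta(u)$ satisfies

$$\frac{dy}{d\tau}=\big(a(u,y)-\nu_\gamma\big)y+R,\tag{8}$$

$$a=\nu_\gamma+\int_0^1N_z(u,\zeta(u)+sy)\,ds,\qquad R=N(|u-v|,z)-N(u,z).$$

The function $a$ is $C^1$ and $a(0,0)=0$. Treating $u>|v|$ and $u\le|v|$ separately, we get

$$|R|+|vR_v|+|R_y|\le C|v|,\qquad u|R_u|\le C\min(u,|v|).$$

Since $a-\nu_\gamma\le-\nu/2$, it follows that $|y|\le Ce^{-\theta\tau}$. Now set

$$g(u)=\exp\Big(-\int_0^ua(s,0)\frac{ds}s\Big),\qquad j=g(u)e^{\nu_\gamma\tau}y,\qquad a_1=a(u,y)-a(u,0).$$

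Then

$$\frac{d\beta}{d\tau}=\gamma B,\qquad\frac{dj}{d\tau}=a_1j+g\,e^{\nu_\gamma\tau}R.\tag{9}$$

As $a_1=O(y)$, the function $j$ is bounded and $|dj/d\tau|\le Ce^{-\theta\tau}$.

*Derivatives.* Regard (9) as a system for $(\beta,j)$ with parameter $L$. Its right side is continuous, and is $C^1$ off the surface $u=v$. This surface is crossed at most once, and transversally, because $u/|v|$ increases. So the usual variational equations hold.

The partial derivatives of the right side in $(\beta,j)$ are $O(\gamma e^{-\theta\tau})$ in the first equation and $O(e^{-\theta\tau})$ in the second. The partial derivatives in $L$ are, respectively,

$$O(\gamma u)\qquad\text{and}\qquad O\big(u|\partial_ua_1|+u|y|+e^{\nu_\gamma\tau}\min(u,|v|)\big).$$

At $\gamma=0$ the function $N$ is affine in $z$, so $a_1\equiv0$. Hence $\partial_ua_1\to0$ uniformly as $\gamma\to0$. The integrals of the two displayed terms over $[0,L]$ are therefore $O(\gamma)$ and $o(1)$. Also $\partial_Lj(0)=O(e^{-L})$.

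Apply Gronwall's inequality, and add the right side of (9) at $\tau=L$ to account for the moving endpoint. At the exit this gives

$$\beta_L,\ \beta_z=O(\gamma),\qquad j_L=o(1),\qquad j_z=O(1).$$

Since $J=(2/\rho^2)^{\nu_\gamma}j(L)/g(\rho)$ and $h\partial_h=-\partial_L$, the derivative bounds follow.

*The limit.* On bounded $\tau$-intervals, $j$ converges to $e^{\nu\tau}z_0(t)$, where $e^\tau=\rho/(2|x_0'(t)|)$. We have $z_0\sim I_+e^{-bt}$ as $t\to+\infty$. The uniform bound on $dj/d\tau$ then gives

$$j(L)\to I_+\big(\rho/(2\lambda\ell)\big)^\nu.$$

On the unstable separatrix at $\gamma=0$, we have $u=2x_0'$ and $a\,du/u=d(\nu\ln u-bt)$. Integration over $t\le-t_\rho$ gives $1/g(\rho)\to e^{bt_\rho}\big(\rho/(2\lambda\ell)\big)^\nu$. Hence $J\to J_0$. ∎

### 3.2 The homoclinic bifurcation and the return map

A right excursion stays in $X>0$. It defines a map from $u=\rho$ to $v=-\rho$ that is $C^2$ jointly with the parameters and preserves $H$ at $\gamma=0$. So it has the form

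$$(H,z)\mapsto\big(H+\gamma M(H,z),\ S(H,z)\big),$$

with $M$ and $S$ jointly $C^1$.

We compute $M$ at $\gamma=0$. On $Y=U_\pm$ the energy is $\gamma E_\pm+O(\gamma^2)$, where $E_\pm=\pm XW\omega_\pm|_{\gamma=0}$. The energy balance gives

$$M(0,z)=E_+\big|_{t=-t_\rho}+\int_{-t_\rho}^{t_\rho}\big(-cx_0'^2-2Z_0z(t)x_0x_0'\big)dt-E_-\big|_{t=t_\rho},$$

where $z(t)=z_0(t)+(z-z_0(-t_\rho))e^{-b(t+t_\rho)}$.

By (6), the time derivative of $E_\pm$ along the corresponding tail of the loop equals the same integrand. This identity can be differentiated in $z$. Both $E_\pm$ and $\partial_zE_\pm$ are $O(e^{-2\lambda|t|})$, and $b<2\lambda$. The boundary terms thus complete the integrals to $\mathbb R$. At $\gamma=0$, $H=0$, $z=z_0(-t_\rho)$, we obtain

$$M=G-cD,\qquad M_z=-Z_0\,b\,e^{-bt_\rho}I_-,\qquad M_zJ_0=-A.\tag{10}$$

Let $(\mu,z_*)$ be the point where the unstable separatrix re-enters the box. Then $\mu=\gamma M(0,\zeta(\rho))$. By (10) and the implicit function theorem, $\mu=0$ on a curve

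$$\xi_1=\xi_h(\gamma)=\gamma G/D+O(\gamma^2).$$

On this curve $O$ has two homoclinic loops. We parametrize the damping just below it by $k>0$:

$$\xi_1=\xi_h(\gamma)-\frac{kp}{D},\qquad p=\Big(\frac{\gamma A}{k}\Big)^{1/(1-\nu)}.\tag{11}$$

Then $\mu/p\to k$ and $c\to c_0$ as $\gamma\to0$. Composing Lemma 1 with the excursion gives the next entrance value

$$\bar h=\mu+he^\beta+\gamma\Big[M\big(he^\beta,\zeta(\rho)+J|h|^{\nu_\gamma}\big)-M\big(0,\zeta(\rho)\big)\Big].$$

Rescale by $h=p\sigma$ and $z=z_*+p^{\nu/2}\vartheta$. We have $\gamma Ap^{\nu-1}=k$ and $p^{C\gamma}\to1$. Since $e^\beta$ lies between $(p|\sigma|)^{\pm C\gamma}$, also $(e^\beta-1)|\sigma|^{1-\nu_\gamma}\to0$ uniformly for bounded $\sigma$. Lemma 1 and (10) now give the return map $P$:

$$
\begin{aligned}
\bar\sigma&=\varphi_k(\sigma)+o(1),&\bar\vartheta&=o(1),\\
\partial_\sigma\bar\sigma&=1-\big(k\nu\operatorname{sgn}\sigma+o(1)\big)|\sigma|^{\nu_\gamma-1},\quad&\partial_\sigma\bar\vartheta&=o(1)|\sigma|^{\nu_\gamma-1},\\
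\partial_\vartheta\bar\sigma&=o(1),&\partial_\vartheta\bar\vartheta&=o(1),
\end{aligned}\tag{12}
$$

where

$$\varphi_k(\sigma)=\sigma+k(1-|\sigma|^\nu).$$

The errors are uniform for bounded $\sigma\ne0$, for $|\vartheta|\le1$, and for $k$ in compact subsets of $(0,\infty)$. Maps with competing linear and power terms are familiar from homoclinic flips [14,19].

The section has two sheets, $v=\pm\rho$, and (12) holds on each. A point with $\sigma<0$ returns to the same sheet, and a point with $\sigma>0$ to the other. The line $\Gamma=\{\sigma=0\}$ lies in the stable manifold of $O$. As $\sigma\to0$, the image tends to the point $Q_0=(\mu/p,0)$ of the corresponding sheet.

### 3.3 Expansion of the limit map

The map $\varphi_k$ has fixed points $\pm1$ and a cusp of height $k$. Let $k_*$ be the unique positive root of

$$k^\nu=2+1/k.$$

Then $\varphi_k(k)+1$ has the sign of $k_*-k$. Let $\nu_*\approx0.458$ be the unique root in $(0,1)$ of

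$$2\nu+\nu^{1+1/\nu}=1.$$

Evaluating the increasing function $k^\nu-2-1/k$ at $k=\nu^{-1/\nu}$ shows that $\nu k_*^\nu>1$ exactly when $\nu>\nu_*$. This is the condition that $\varphi_{k_*}$ has no critical point in $(0,k_*]$. Its slope can still be arbitrarily small, so we change the metric.

**Lemma 2.** *Let $\nu_*<\nu<1$ and $k=k_*$. There is $m>1$ such that, in the coordinate $s=\sqrt{\sigma+m}$, the slope of $\varphi=\varphi_k$ on $[-1,k]\setminus\{0\}$ has modulus at least a constant greater than one.*

*Proof.* The slope is infinite at $0$. By compactness it suffices to show that

$$\Theta(\sigma):=(\sigma+m)\varphi'^2-\varphi-m>0.$$

On $[-1,0)$ we have $\varphi'>1$ and $\varphi''>0$. So

$$\Theta(-1)=(m-1)(\varphi'(-1)^2-1)>0,\qquad\Theta'=\varphi'(\varphi'-1)+2(\sigma+m)\varphi'\varphi''>0.$$

On $(0,k]$ put $\chi=2\nu-1$ and $q=-\varphi'$. Then $q\ge q(k)=\chi+\nu/k>0$, and

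$$\Theta'=q(q+1)\Big[1-(1-\chi)\frac{\sigma+m}{\sigma}\Big],\qquad\Theta(k)=(k+m)q(k)^2-(m-1).$$

Thus $\Theta$ is nonincreasing if $m\ge m_0:=k\chi/(1-\chi)$, and it remains to arrange $\Theta(k)>0$.

If $m_0\le1$, take $m$ slightly above $1$. If $m_0>1$, take $m=m_0$. In this case $\nu>1/2$, so $5^\nu>2+1/5$ and $k<5$. Hence

$$(1-\chi)\Theta(k)=1+\chi^2+\frac{\nu^2}k-k\chi(1-\chi)>\frac{121\chi^2-98\chi+21}{20}>0,$$

because $98^2<4\cdot121\cdot21$. ∎

### 3.4 Chaotic motion without forcing

**Theorem 1.** *Fix $\alpha,\xi_2,\delta>0$ satisfying (2), with $\nu<1$. Let $F_0=0$, and let $\xi_1$ be given by (11).*

*(a) If $k>k_*$, then for all small $\gamma>0$ system (1) has a compact invariant set of positive topological entropy. On it, right and left excursions occur in every prescribed order.*

*(b) If $\nu>\nu_*$, there is $k_1<k_*$ such that, for $k_1<k<k_*$ and all small $\gamma>0$, system (1) has a Lorenz attractor $\mathcal A\subset\{Z>0\}$. That is, $\mathcal A$ is a compact invariant set with the following properties.*

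1. *It contains the saddle and both unstable separatrices. It has a dense orbit, dense periodic orbits and positive topological entropy.*
2. *Every solution starting in some neighborhood of $\mathcal A$ tends to $\mathcal A$.*
3. *Each of these solutions, apart from the null set tending to the saddle, has upper Lyapunov exponent at least $1/(C|\ln\gamma|)$.*

*The required smallness of $\gamma$ is locally uniform in $k$. So both statements hold on open sets in the $(\gamma,\xi_1)$-plane.*

*Proof of (a).* We stretch paths, as in [20,21]. Since $\varphi_k(k)<-1$, there are small $\eta,\eta'>0$ with

$$\varphi_k(-1-\eta)<-1-\eta,\qquad\varphi_k(k-\eta)<-1-\eta,\qquad\varphi_k(\pm\eta')>k-\eta.$$

Consider a path joining the vertical sides of $[-1-\eta,k-\eta]\times[-1,1]$. By (12), it has a subpath in $\sigma\le-\eta'$, and another in $\sigma\ge\eta'$, whose images are again such paths.

Nested compact subpaths realize every forward itinerary, and compactness gives every two-sided one. The return map on the resulting compact set factors onto the full two-shift. Return times there are bounded, so the flow has positive entropy.

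*Proof of (b).* Steps 1–3 adapt the scheme of [10,11].

**Step 1: trapping region and cones.** By Lemma 2 and (12), there is $\eta>0$ such that the following holds for $k$ near $k_*$ and small $\gamma$. On $\Pi'=[-1-\eta,k_*+\eta]\times[-1,1]$, off $\Gamma$,

$$|\partial_s\bar s|\ge\max\big(1+2\eta,\ C^{-1}|\sigma|^{\nu_\gamma-1}\big),\qquad\partial_s\bar\vartheta=o(1)\,\partial_s\bar s,\qquad\partial_\vartheta\bar s,\ \partial_\vartheta\bar\vartheta=o(1).\tag{13}$$

The derivative $\partial_s\bar s$ is positive for $\sigma<0$ and negative for $\sigma>0$.

Call a $C^1$ arc *horizontal* if $|d\vartheta|\le|ds|$ along it. A horizontal arc missing $\Gamma$ has a horizontal image, whose $s$-width is at least $1+\eta$ times larger.

Choose $i_0$ with $(1+\eta)^{i_0}>4$. Choose $k_1$ so close to $k_*$ that, for $k_1<k<k_*$,

$$\varphi_k^i(k)\in(-1,-\tfrac12),\qquad1\le i\le i_0+1.$$

Pick $\sigma_\pm$ with $k<\sigma_+<k_*$ and $-1<\sigma_-<\varphi_k(\sigma_+)$. Let $\Pi$ consist of the rectangles $[\sigma_-,\sigma_+]\times[-1,1]$ on the two sheets. For small $\gamma$:

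- $P$ maps $\Pi\setminus\Gamma$ into a compact subset of the interior of $\Pi$;
- $P$ increases $\sigma$ by at least a fixed amount on the left half of $\Pi$;
- the points $Q_i=P^i(Q_0)$, $1\le i\le i_0+1$, lie in the left half.

**Step 2: growth of arcs.** Call an open horizontal arc *full* if its ends are $Q_1$ and $Q_0$. We claim that every horizontal arc in $\Pi$ has an image containing a full arc on each sheet.

Iterate the arc until it meets $\Gamma$, cut it there, and keep the wider piece. The successive images of this piece end at $Q_0,Q_1,\dots$. If those ending at $Q_0,\dots,Q_{i_0}$ all miss $\Gamma$, the width has more than doubled, and we repeat the procedure. Widths are bounded, so eventually we obtain an arc from $\Gamma$ to some $Q_i$ with $i\le i_0$.

If $i\ge1$, its image joins $Q_0$ to $Q_{i+1}$ and so contains an arc from $\Gamma$ to $Q_0$. The image of an arc from $\Gamma$ to $Q_0$ is full. Finally, a full arc produces full arcs on both sheets after two more steps, through the half-rectangles right–right and left–right. This proves the claim.

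**Step 3: stable leaves.** Call a graph $s=V(\vartheta)$, $|\vartheta|\le1$, *vertical* if its Lipschitz constant is at most $1/2$. Let $\mathbf x\in\Pi\setminus\Gamma$, and let $V$ be vertical through $P(\mathbf x)$. On the half of $\Pi'$ containing $\mathbf x$, consider

$$\Psi=\bar s-V(\bar\vartheta).$$

By (13), $\Psi$ is monotone in $s$, with slope of modulus at least $1+\eta$, and is $o(1)$-Lipschitz in $\vartheta$. It vanishes at $\mathbf x$, tends to a nonzero constant on $\Gamma$, and has the opposite sign on the outer side of $\Pi'$. Its zero set is therefore a vertical graph through $\mathbf x$ that misses $\Gamma$.

This pullback contracts uniform distances between graphs by the factor $(1+\eta)^{-1}$. Set $V_{\mathbf x}=\Gamma$ for $\mathbf x\in\Gamma$. The contraction principle, applied to families of graphs indexed by $\mathbf x\in\Pi$, gives vertical leaves $V_{\mathbf x}\ni\mathbf x$ with

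$$P(V_{\mathbf x})\subset V_{P(\mathbf x)},\qquad V_{\mathbf x}\cap\Gamma=\emptyset\qquad(\mathbf x\notin\Gamma).$$

Along a leaf, (13) gives $|d\bar\vartheta|\le o(1)(|d\bar s|+|d\vartheta|)$, while $|d\bar s|\le|d\bar\vartheta|/2$. Hence $|d\bar\vartheta|\le|d\vartheta|/2$, and the leaves are contracted.

Let $(\mathbf x_i)$ be an infinite forward orbit in $\Pi$. For $i\ge1$, the point $Q_0$ lies to the right of $V_{\mathbf x_i}$, since $\Psi$ increases toward $\Gamma$. By Step 1, some $\mathbf x_i$ with $i\ge1$ lies in the right half. There $\Psi$ decreases in $s$, so $Q_1$ lies to the left of $V_{\mathbf x_{i+1}}$. For this $i$,

$$V_{\mathbf x_{i+1}}\ \text{meets every full arc on its sheet.}\tag{14}$$

**Step 4: the attractor.** We have $\varphi_k(1)=1$ and $\varphi_k'(1)<-1$. By (12), $P$ has a hyperbolic orbit of period two, with one point near $(1,0)$ on each sheet. Its unstable set $\mathcal U\subset\Pi$ is a union of horizontal arcs. Let $\mathcal A$ be the closure of the union of the solutions through $\mathcal U$.

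The set $\mathcal A$ is compact and invariant, and $Z=Z_0-O(\gamma)>0$ on it. Since $\mathcal U$ crosses $\Gamma$, it contains $O$ and both separatrices.

Apply Step 2 and (14) to the periodic orbit. They show that its transverse homoclinic points are dense in $\mathcal U$. We use two standard facts [22]. By the Smale–Birkhoff theorem, each such point lies in a horseshoe contained in $\overline{\mathcal U}$, with dense periodic points. By the inclination lemma, the images of an arc through such a point accumulate on all of $\mathcal U$. These give positive entropy, dense periodic orbits and topological transitivity. Property 1 follows.

By Step 2, $\mathcal U$ contains a full arc on each sheet. So (14) shows that every infinite forward orbit in $\Pi$ is asymptotic to an orbit in $\mathcal U$. A limit of the corresponding flow segments is either a segment starting in $\overline{\mathcal U}\setminus\Gamma$, or an orbit from $\overline{\mathcal U}\cap\Gamma$ to $O$ followed by a separatrix. Both lie in $\mathcal A$. Orbits that land on $\Gamma$ tend to $O$. Hence all solutions starting in $\Pi$ tend to $\mathcal A$.

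By (8), a solution starting close to $O$ either tends to $O$ or follows a separatrix into the interior of $\Pi$. Every point of $\mathcal A$ tends to $O$ or reaches the interior of $\Pi$. Continuous dependence now gives property 2.

Solutions off the $z$-axis cross $X=0$ transversally, so the flow is differentiable along them. By (13), one return increases the logarithm of the length $|ds|$ of a horizontal vector by at least $(1+|\ln|\sigma||)/C$. The return takes time at most $C(|\ln\gamma|+|\ln|\sigma||)$. The flow is uniformly transverse to the section, so this yields the exponent in property 3. The exceptional solutions lie in countably many Lipschitz images of the surface $u=0$, which form a null set. ∎

For example, $\alpha=1$, $\xi_2=0.4$ and $\delta=0.24$ give $Z_0=\lambda=0.6$ and $\nu=2/3$. Both parts of Theorem 1 apply, although this spring is monostable at rest.

### 3.5 Absence of chaos for stronger shaft damping

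The bound $\nu<1$ in Theorem 1(a) cannot be replaced by a larger one. The proof is a reduction to the plane in the spirit of Smith [23].

**Theorem 2.** *Assume (2), $F_0=0$ and $\nu>1$. For every $r_0$ there is $\gamma_0>0$ with the following property. If $0<\gamma,\xi_1<\gamma_0$, then every compact invariant set in $X^2+Y^2\le r_0^2$ has zero topological entropy, and its recurrent orbits are equilibria or periodic orbits.*

*Proof.* Fix $\lambda<\lambda'<b$. The ergodic measures of the planar Hamiltonian flow are carried by equilibria or closed orbits, so their Lyapunov exponents lie in $[-\lambda,\lambda]$. On a compact invariant set, the uniform growth rate of the derivative equals the supremum of the top exponents of ergodic measures [24]. Apply this to a sublevel set of $E$ containing the disc $X^2+Y^2\le r_0^2$. For some $T$, the time $-T$ map then has Lipschitz constant at most $\frac12e^{\lambda'T}$ on the disc.

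On a compact invariant set of (3),

$$z(t)=\int_0^\infty e^{-bs}|X(t-s)|\,ds\in[0,r_0/b].$$

Take two solutions in this set. Let $\Delta(t)$ and $\Delta_z(t)$ be the distances between their $(X,Y)$-components and their $z$-components at time $-t$. Put $\hat\Delta=\sup_{t\ge0}e^{-\lambda't}\Delta(t)<\infty$. The integral formula gives

$$\Delta_z(t)\le\hat\Delta\,e^{\lambda't}/(b-\lambda').$$

Regard $z$ as an input to the planar equations. As $\gamma_0\to0$, their time $-T$ map converges in $C^1$ to the Hamiltonian one. It is $O(\gamma)$-Lipschitz in the input. Hence

$$e^{-\lambda'(t+T)}\Delta(t+T)\le\tfrac23e^{-\lambda't}\Delta(t)+o(1)\hat\Delta.$$

Iterate this, and use Gronwall's inequality at intermediate times. We get $\hat\Delta\le C\Delta(0)+o(1)\hat\Delta$, and so $\Delta_z(0)\le C\Delta(0)$.

The invariant set is thus a Lipschitz graph over a subset of the plane. Extending the graph function embeds its dynamics in a planar Lipschitz flow. By the Poincaré–Bendixson theorem, recurrent orbits are equilibria or periodic. Poincaré recurrence and the variational principle give zero entropy. ∎

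## 4. The nonautonomous system

### 4.1 The chaotic threshold with feedback

Fix $\alpha$ and $Z_0$ satisfying (2). Fix also $\Omega,F>0$ and $c,b,b_1\ge0$ with $b+b_1>0$. Put

$$\xi_1=\gamma c,\qquad F_0=\gamma F,\qquad\xi_2=b+\gamma b_1,\qquad\delta=Z_0\xi_2.\tag{15}$$

The case $b=0$ makes the whole shaft equation a small perturbation, as in [4]. Consider an excursion on side $\varepsilon=\pm1$ centered at time $t_c$. Its first-order energy gain is $\gamma\mathcal M_\varepsilon(t_c)$, where

$$\mathcal M_\varepsilon(t_c)=G-cD+\varepsilon FK\sin\Omega t_c,\qquad K=\Omega\int x_0\cos\Omega t\,dt.$$

This function changes sign exactly when

$$F_0\,|K(\Omega)|>|\xi_1D-\gamma G|.\tag{16}$$

Dropping $G$ and replacing $x_0$ by the Duffing loop gives the formula of [7]. Compared with the feedback-free value $\xi_1D/|K|$, the threshold in (16) is lower whenever $0<\gamma G<2\xi_1D$. It vanishes at $\gamma G=\xi_1D$, which to first order is where Theorem 1 applies.

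### 4.2 Chaotic motion of the forced system

**Theorem 3.** *Assume (15) and (16). For all small $\gamma>0$, some iterate of the period map of (1) has a compact invariant set that factors onto the full two-shift. The symbols record right and left excursions.*

*Proof.* The proof uses no derivatives of the flow. Put $u=Y+W$ and $v=Y-W$. Then

$$u'=W'u+\gamma f_1,\qquad v'=-W'v+\gamma f_1,\qquad E=uv/2,\qquad E'=\gamma Yf_1,$$

where $f_1=F\cos\Omega t-cY-n(z)X$. We use the box $|u|,|v|\le\rho$, on which $W'\ge\lambda/2$. We choose first $\rho$ and then $\gamma$ small.

*Inside the box.* Suppose $|f_1|\le F_1:=F+1$ during a stay $[t_0,t_1]$. Then

$$|v|\le\rho e^{-\lambda(t-t_0)/2}+\frac{2F_1\gamma}\lambda,\qquad|u|\le\rho e^{-\lambda(t_1-t)/2}+\frac{2F_1\gamma}\lambda.$$

Since $|X|\le(|u|+|v|)/\lambda$, it follows that

$$z(t)\le z(t_0)e^{-\xi_2(t-t_0)}+C_0(\rho+\gamma/\xi_2),\tag{17}$$

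where $C_0$ depends only on $\lambda$ and $F$. Note that $\gamma/\xi_2\le1/(b+b_1)$ for $\gamma\le1$. Call an exit through $|u|=\rho$ *good* if

$$|v|\le3F_1\gamma/\lambda,\qquad0\le z\le2C_0(\rho+\gamma/\xi_2).$$

After a good exit, the solution follows a loop and re-enters after time $2t_\rho+o(1)$. During this excursion $z$ grows by at most $\int x_0\,dt+1$. With (17), this bounds $z$ during the next stay independently of $\rho$ and $\gamma$.

For small $\rho$, a continuation argument therefore justifies $|f_1|\le F_1$ throughout the stay. Entrances and exits are transverse. There is also a time $T_0(\gamma)$ such that any exit after a stay longer than $T_0$ is good.

*One excursion.* At a good exit at time $t_1$, we have $E=O(\rho\gamma)$. In time measured from $t_c=t_1+t_\rho$,

$$z=z_0(t)+z_re^{-b(t+t_\rho)}+o(1).$$

If $b>0$, then $z_r=O(\rho)+o(1)$. If $b=0$, then $z_r$ is bounded and does no work, because $\int_{-t_\rho}^{t_\rho}x_0x_0'\,dt=0$. The tails of the integrals defining $\mathcal M_\varepsilon$ are $O(\rho)$. So at re-entry

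$$E/\gamma=\mathcal M_\varepsilon(t_c)+O(\rho)+o(1).$$

By (16), there are two exit phases that give $E\ge\eta\gamma$ and $E\le-\eta\gamma$, with $\eta>0$ independent of $\rho$. At these two entrances $u$ has opposite signs, and

$$|u|\ge2\eta\gamma/\rho\ge4F_1\gamma/\lambda.$$

Then $|u|'\ge\lambda|u|/4$. The two solutions therefore leave on opposite sides within a time $T_1=O(|\ln\gamma|)$.

*Itineraries.* Let $T$ be a multiple of $2\pi/\Omega$ exceeding $T_0+T_1+2t_\rho+1+2\pi/\Omega$. Define the windows $\mathcal I_i=[iT,\,iT+2\pi/\Omega]$.

Take a path of good exits whose times run through $\mathcal I_i$, for instance one with $v=z=0$. It contains both phases above. Prescribe the next side, start at the point that leaves quickly on that side, and move toward the other point.

Exit on a given side is an open condition, and the exit time is continuous where it is finite. The first point that fails to exit on the prescribed side therefore never exits, and the exit time tends to infinity as this point is approached. Hence some compact subpath has its next exits on the prescribed side, at times running through $\mathcal I_{i+1}$. These exits are good, because the stays exceed $T_0$.

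Induction and compactness realize every two-sided sequence of sides. Consider the solutions with one good exit in each window and no other exits. Their states at $t=0$ form a compact set, invariant under the time-$T$ map. Coding by sides is a continuous surjection that carries this map to the shift. ∎

## 5. Conclusions

The control torque of the TCG supplies energy to the slider, and this alone can sustain chaos. For every geometry $\alpha>0$ there are parameters for which the exact unforced system has a transitive Lorenz attractor, with the shaft always turning in one direction. In the weak-coupling regime, $\xi_2=\lambda$ separates the shaft dampings that permit chaos in a fixed bounded region from those that do not. With forcing, condition (16) replaces the criterion of [4] and needs no truncation.

The results are asymptotic, and no explicit bound on $\gamma$ is given. The attractor is obtained in a damping window of width of order $\gamma^{1/(1-\nu)}$. Condition (16) is proved sufficient only. The cases $\alpha=0$ and $\nu=1$ of the unforced system remain open, as does the existence of a chaotic attractor for $\nu\le\nu_*$.
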